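\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\Leb}{\mathsf{Leb}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Transportation of random measures with atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider jointly stationary, ergodic random measures $\xi,\eta$ on $\IR^d$ with a common finite intensity. A factor allocation from $\xi$ to $\eta$ is known to exist if $\xi$ has no atoms once the invariant directions are divided out. We treat the remaining case. For non-periodic pairs we find an explicit number $L$, depending only on the distributions of the atom sizes, such that a balancing factor allocation exists if $L<1$ and does not exist if $L>1$. If the atoms take countably many sizes, it exists if and only if $L\le1$. For independent completely random measures we give a necessary and sufficient condition without any restriction on the sizes, and we show that under a regularity condition these measures are the worst case. Finally, the set of all laws admitting a balancing factor allocation is not coanalytic, so no criterion by test functions can cover every pair.
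\end{abstract}

\maketitle

\section{Introduction}

In this article a \emph{pair} $(\xi,\eta)$ consists of two random measures on $\IR^d$ which are jointly stationary and ergodic and have a common intensity $\lambda\in(0,\infty)$. We ask when $\xi$ can be pushed onto $\eta$ by a translation-equivariant map that is a measurable function of the pair. Such a map is called a \emph{balancing factor allocation}. Last and Thorisson \cite{LT21} constructed one for diffuse $\xi$, given an auxiliary factor point process. Huesmann and M\"uller \cite{HM23} constructed one whenever $\xi$ vanishes on $(d-1)$-rectifiable sets.

To state the best known result, let $H$ be the closed group of translations fixing both $\xi$ and $\eta$. It is deterministic by ergodicity. Let $V$ be the largest linear subspace contained in $H$. Khezeli and Mellick proved the following.

\begin{thm}[{\cite[Theorem 1.2]{KM23}}]\label{thm:KM}
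If a.s.\ $\xi$ gives no mass to any translate of $V$, then there is a balancing factor allocation.
\end{thm}

We can write $\xi=\bar\xi\otimes\Leb_V$ and $\eta=\bar\eta\otimes\Leb_V$ with random measures $\bar\xi,\bar\eta$ on $V^\perp$. The hypothesis of Theorem \ref{thm:KM} says that $\bar\xi$ has no atoms, and \cite{KM23} names atoms as the case that remains. The difficulty is that a map cannot split an atom, so the atoms of $\bar\xi$ have to be packed into those of $\bar\eta$.

The \emph{size measures} of the pair are the measures on $(0,\infty)$ given by
\[
\mu(A)=\IE\,\#\{x\in\Lambda:\bar\xi\{x\}\in A\},\qquad \nu(A)=\IE\,\#\{y\in\Lambda:\bar\eta\{y\}\in A\},
\]
where $\Lambda$ is a half-open unit cube in $V^\perp$. They may be infinite, but their first moments are at most $\lambda$. We use the term size measure for any measure on $(0,\infty)$ with finite first moment, and call it \emph{discrete} if it is carried by a countable set. Let $\cS$ be the set of functions $f:[0,\infty)\to[0,\infty)$ with $f(s+t)\ge f(s)+f(t)$ for all $s,t$ and $\sup_{t>0}f(t)/t<\infty$. Define
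\begin{equation}\label{eq:L}
L=L(\mu,\nu)=\inf\Big\{c\ge0:\int f\,d\mu\le c\int f\,d\nu\ \text{ for all }f\in\cS\Big\}\in[0,\infty].
\end{equation}
We call $(\mu,\nu)$ \emph{regular} if $\mu$ is finite, or if there are $\rho>1$ and $\epsilon_0>0$ such that
\begin{equation}\label{eq:reg}
\int_{[\epsilon,\infty)}a\,\mu(da)\le\int(b-\rho\epsilon)_+\,\nu(db)\qquad\text{for all }\epsilon\in(0,\epsilon_0].
\end{equation}
Condition \eqref{eq:reg} holds whenever $\int a\,d\mu<\int b\,d\nu$. It also holds if these two moments agree and $\liminf_{\epsilon\to0}\epsilon^{-1}\int_{(0,\epsilon)}a\,d\mu>\nu((0,\infty))$. Finally, the pair is \emph{periodic} if $\IR^d/H$ is compact. A periodic pair is a random translate of a deterministic one, and is dealt with in Remark \ref{rem:periodic}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $(\xi,\eta)$ be a non-periodic pair with size measures $\mu,\nu$.
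\begin{enumerate}[(i)]
\item If $L>1$, there is no balancing factor allocation.
\item If $L<1$, there is a balancing factor allocation.
\item $L\le1$ holds if and only if for every $\kappa>1$ there is a factor allocation $T$ with $T_\#\xi\le\kappa\eta$ a.s.
\item Suppose that $\mu$ is discrete, and that $\nu$ is discrete or $(\mu,\nu)$ is regular. Then there is a balancing factor allocation if and only if $L\le1$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:KM} corresponds to $\mu=0$, where $L=0$. Part (iv) settles, for instance, all non-periodic pairs of integer-valued measures. If all atoms of $\bar\xi$ have size one, its criterion reads $\mu\{1\}\le\int\lfloor b\rfloor\,d\nu$.

For general sizes both outcomes occur at $L=1$, and a finer condition is needed. Let
\[
\cC=\Big\{(b,a_1,a_2,\dots):b>0,\ a_1\ge a_2\ge\dots\ge0,\ \sum_i a_i\le b\Big\}.
\]
A \emph{plan} for $(\mu,\nu)$ is a measure $\pi$ on $\cC$ with $\pi(b\in\cdot)=\nu$ and $\sum_i\pi(a_i\in\cdot)=\mu$ on $(0,\infty)$. A plan exists exactly if $L\le1$ (Lemma \ref{lem:duality}). Let $\pi_k$ be the image of $\pi|_{\{a_k>0\}}$ under $(b,a_1,\dots,a_k)$. We call $\pi$ \emph{absolutely continuous} if $\pi_k\ll\nu\otimes\mu^{\otimes k}$ for all $k\ge1$. In a \emph{Poisson pair}, the positions and sizes of the atoms of $\xi$ and of $\eta$ form independent Poisson processes with intensity measures $\Leb\otimes\mu$ and $\Leb\otimes\nu$, and the diffuse parts are multiples of $\Leb$. Thus $\xi$ and $\eta$ are independent completely random measures.

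\begin{thm}\label{thm:poisson}
Let $\mu\ne0$ and $\nu$ be size measures, and fix a Poisson pair with these size measures. Consider the following statements.
\begin{enumerate}[(a)]
\item Every non-periodic pair with size measures $\mu,\nu$ has a balancing factor allocation.
\item The Poisson pair has a balancing factor allocation.
\item The Poisson pair has a balancing allocation, possibly using extra randomness.
\item There is an absolutely continuous plan for $(\mu,\nu)$.
\end{enumerate}
Then (b), (c) and (d) are equivalent, and they follow from (a). If $(\mu,\nu)$ is regular, all four are equivalent.
\end{thm}

As an example, take $\nu=\delta_1$ and $\mu(da)=\vartheta a^{-1}(1-a)^{\vartheta-1}da$ on $(0,1)$, so that the atoms of the source are dense. The Poisson--Dirichlet law with parameter $\vartheta$ is an absolutely continuous plan, by the formula for its correlation functions \cite{Wat76}. Hence (b) holds for all $\vartheta>0$. For $\vartheta>1$ we have \eqref{eq:reg}, and (a) holds as well.

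One would like a single criterion that decides existence for every pair, using the joint law where the size measures do not suffice. A criterion of Hall or Kantorovich type requires a Borel condition for all members of a Polish family of test objects, and therefore defines a coanalytic set of laws. There is no such criterion.

\begin{thm}\label{thm:hard}
Let $d\ge1$. There is a Borel map which assigns to each nonempty tree $\cT\subset\IN^{<\IN}$ the law of a non-periodic pair of purely atomic measures, with atom sizes in $[1,14]$, such that
\begin{enumerate}[(i)]
\item a balancing allocation using extra randomness always exists;
\item a balancing factor allocation exists if and only if $\cT$ has an infinite branch.
\end{enumerate}
Consequently, the set of laws of pairs with a balancing factor allocation is not coanalytic, and in particular not Borel.
\end{thm}

Section \ref{sec:examples} shows that neither of the two assumptions in Theorem \ref{thm:main}(iv) can be dropped, and that (d) does not imply (a) without regularity. One question is left open. We do not characterize (a) when $\mu$ is infinite, the first moments of $\mu$ and $\nu$ agree, \eqref{eq:reg} fails, and $\mu,\nu$ are not both discrete.

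Here is an outline of the proofs. By \cite{LT21} only the atoms matter. For discrete size measures, a plan tells each atom of $\eta$ how many atoms of each size to ask for. Non-periodicity lets it draw this request as a factor, and the requests are then met one size at a time. Other size measures are rounded to discrete ones, and \eqref{eq:reg} allows the small atoms to be added greedily. For a Poisson pair we realize an absolutely continuous plan exactly, one coordinate at a time. For Theorem \ref{thm:hard} we use rationally independent sizes to encode a stationary Boolean formula.

The study of allocations goes back to Liggett's extra head problem \cite{Lig02} and the stable marriage of Poisson and Lebesgue \cite{HHP06}. For atomic sources, the closest earlier results that we know are the following. Simple point processes of equal intensity can be matched \cite{HPPS09}. A non-randomized extra head scheme on $\IZ^d$ exists exactly if the density is the reciprocal of an integer \cite{HP05}. Finitely many independent Poisson processes can be split invariantly into families of prescribed types exactly if their intensities lie in a certain cone \cite{AAH16}. We also borrow from the theory of bin packing. Plans are a form of the linear program of Gilmore and Gomory \cite{GG61}. Lemma \ref{lem:duality} is a version, for variable bins and infinite measures, of the duality used in the stochastic bin packing of Rhee and Talagrand \cite{Rhe88,RT89}. Rounding by rank comes from \cite{FL81,KK82}.

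\begin{rem}
A balancing allocation shifts the Palm probability of $\xi$ into that of $\eta$ \cite[Theorem 4.1]{LT09}. Our existence results therefore give shift couplings of the two Palm probabilities which need no extra randomness.
\end{rem}

\section{Setup and Preliminaries}\label{sec:setup}

Let $(\Omega,\mathcal F,\IP)$ carry a measurable flow $(\theta_x)_{x\in\IR^d}$ preserving $\IP$. A random object on $\IR^d$ is \emph{equivariant} if it is measurable and replacing $\omega$ by $\theta_x\omega$ translates it by $-x$. An \emph{allocation} is an equivariant map $T:\IR^d\to\IR^d$, that is, $T(\omega,x)=x+t(\theta_x\omega)$ with $t$ measurable. It is \emph{balancing} if $T_\#\xi=\eta$ a.s. Unless stated otherwise, $\Omega$ is the Polish space of pairs of locally finite measures and $\IP$ is the law of $(\xi,\eta)$. Equivariant objects on this space are called \emph{factors}. An allocation \emph{using extra randomness} is one defined on any space as above on which the pair is realized equivariantly.

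From now on $\Lambda=[0,1)^d$. The intensity of an equivariant countable set is the expected number of its points in $\Lambda$. If the points carry equivariant marks, the intensity measure of the marks is defined in the same way. A set of intensity zero is a.s.\ empty. We use the mass transport principle: if $h\ge0$ is equivariant and $x,y$ range over two equivariant countable sets, then
\begin{equation}\label{eq:mtp}
\IE\sum_{x\in\Lambda}\sum_y h(x,y)=\IE\sum_{y\in\Lambda}\sum_x h(x,y).
\end{equation}

We call the atoms of $\xi$ \emph{items} and the atoms of $\eta$ \emph{bins}. Their \emph{sizes} are $a(x)=\xi\{x\}$ and $b(y)=\eta\{y\}$. For each $\epsilon>0$, those of size at least $\epsilon$ form a locally finite set. A \emph{packing} of an equivariant set of items into $\kappa\eta$ is an equivariant map $\tau$ from this set to the bins such that a.s.
\[
\sum_{x:\,\tau(x)=y}a(x)\le\kappa b(y)\qquad\text{for every bin }y.
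\]
If no set is named, we mean all items. Diffuse mass will be moved with the following result.

\begin{thm}[{\cite[Theorem 1.1]{LT21}}]\label{thm:LT}
Let $\IP$ be ergodic, and let $\xi_0,\eta_0$ be equivariant random measures of the same positive finite intensity, with $\xi_0$ diffuse. If $\Omega$ carries a nonzero equivariant simple point process of finite intensity, then it carries an allocation balancing $\xi_0$ and $\eta_0$.
\end{thm}

The next two lemmas do not require ergodicity.

\begin{lem}\label{lem:greedy}
Let $\Phi$ be an equivariant locally finite set with equivariant weights $w(x)>0$, and let $\zeta$ be an equivariant random measure. There is an equivariant map $\tau$ from a subset of $\Phi$ to the atoms of $\zeta$ such that the room $\zeta\{y\}-\sum_{\tau(x)=y}w(x)$ left at each atom $y$ is nonnegative, and is smaller than the weight of every point of $\Phi$ that has not been placed.
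\end{lem}

\begin{proof}
Enumerate the open balls with rational centre and radius as $B_1,B_2,\dots$. In round $n$, call $(x,y)$ available if $x\in\Phi$ is not yet placed, $y-x\in B_n$, and the current room at $y$ is at least $w(x)$. Place $x$ at $y$ whenever $(x,y)$ is available and shares neither entry with another available pair.

Suppose that after all rounds some unplaced $x$ fits into the room at some $y$. Then it fitted there in every round. Choose $B_n\ni y-x$ so small that $y-B_n$ contains no other point of $\Phi$, and $x+B_n$ contains no other atom of mass at least $w(x)$. Then $x$ was placed in round $n$, a contradiction.
\end{proof}

\begin{lem}\label{lem:match}
In Lemma \ref{lem:greedy}, let $w=1$ and let $\zeta$ be integer-valued. If $\IE[1_I\#(\Phi\cap\Lambda)]\le\IE[1_I\zeta(\Lambda)]<\infty$ for every invariant event $I$, then a.s.\ all points of $\Phi$ are placed.
\end{lem}

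\begin{proof}
On the invariant event $I$ that some point is unplaced, all atoms of $\zeta$ are full. By \eqref{eq:mtp}, the placed points alone then contribute $\IE[1_I\zeta(\Lambda)]$ to $\IE[1_I\#(\Phi\cap\Lambda)]$. So the unplaced points have intensity zero.
\end{proof}

Every $f\in\cS$ is nondecreasing and vanishes at $0$. Moreover $\sum_if(a_i)\le f(b)$ whenever $\sum_ia_i\le b$.

\begin{lem}\label{lem:duality}
For size measures $\mu,\nu$ the following are equivalent.
\begin{enumerate}[(i)]
\item $L(\mu,\nu)\le1$.
\item $\int f\,d\mu\le\int f\,d\nu$ for all left-continuous $f\in\cS$.
\item There is a plan for $(\mu,\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating $\sum_if(a_i)\le f(b)$ against a plan shows that (iii) implies (i). Clearly (i) implies (ii). Assume (ii).

In the product topology $\cC$ is Polish, and $\{b\in K\}$ is compact for compact $K\subset(0,\infty)$. Let $\Pi$ be the set of measures $\pi$ on $\cC$ with $\pi(b\in\cdot)=\nu$, with the topology of weak convergence of the finite measures $b\,\pi$. It is nonempty and convex, and compact by Prokhorov's theorem. For $g\in C_c((0,\infty))$ put $g(0)=0$ and $\hat g=\sum_ig(a_i)$. Since $a_i\le b/i$, this sum is locally finite, so $\hat g$ is continuous on $\cC$. Also $\hat g/b$ is bounded. Hence $\pi\mapsto\int\hat g\,d\pi$ is continuous on $\Pi$.

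A plan is an element of $\Pi$ with $\int\hat g\,d\pi=\int g\,d\mu$ for all $g$. Suppose there is none. By compactness, finitely many of these equations are already incompatible. Separation in finite dimensions then gives a single $g$ with
\[
\max_{\pi\in\Pi}\int\hat g\,d\pi<\int g\,d\mu.
\]
Put $f(0)=0$, and for $t>0$ let
\[
f(t)=\sup\Big\{\sum_{i=1}^ng(q_i):n\ge0,\ q_i\in\mathbb Q\cap(0,\infty),\ \sum_{i=1}^nq_i<t\Big\}.
\]
Then $f\in\cS$, $f$ is left-continuous, and $f\ge g$ because $g$ is continuous. Enumerate the rational tuples, starting with the empty one. For each $b$ choose the best tuple of sum less than $b$ among the first $N$. This defines $\pi^N\in\Pi$ with $\int\hat g\,d\pi^N\uparrow\int f\,d\nu$. Thus $\int f\,d\nu<\int g\,d\mu\le\int f\,d\mu$, contradicting (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first reduce the problem to the construction of a packing. Subsection \ref{sec:round} gives packings for size measures that can be rounded to discrete ones, which proves most of the theorem. Subsection \ref{sec:small} treats regular size measures.

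\subsection{Reduction to packings}\label{sec:reduce}

Let $\kappa\ge1$. If $T_\#\xi\le\eta$, then $T$ is balancing, since the intensities agree. So it is enough to study the condition $T_\#\xi\le\kappa\eta$.

The translations in $V$ fix the pair. Every factor allocation therefore satisfies $T(w+v)=T(w)+v$ for $w\in V^\perp$ and $v\in V$. Let $\bar T(w)$ be the orthogonal projection of $T(w)$ to $V^\perp$. This is a factor allocation of $(\bar\xi,\bar\eta)$, and translation invariance of $\Leb_V$ gives $T_\#\xi=(\bar T_\#\bar\xi)\otimes\Leb_V$. Conversely, any factor allocation $\bar T$ of $(\bar\xi,\bar\eta)$ lifts by $T(w+v)=\bar T(w)+v$. This reduction is also used in \cite{KM23}. The pair $(\bar\xi,\bar\eta)$ has the discrete symmetry group $H\cap V^\perp$, and it is periodic exactly if $(\xi,\eta)$ is. Hence we assume from now on that $V=\{0\}$.

\begin{lem}\label{lem:reduce}
There is a factor allocation with $T_\#\xi\le\kappa\eta$ if and only if there is a factor packing into $\kappa\eta$.
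\end{lem}

\begin{proof}
Such an allocation restricts to a packing. Conversely, let $\tau$ be a factor packing. If $\mu=0$, apply Theorem \ref{thm:KM}. Otherwise, for small $\epsilon>0$, the items of size at least $\epsilon$ form a nonzero point process of finite intensity. Split $\xi=\xi^a+\xi^c$ into its atomic and diffuse parts. We may assume $\xi^c\neq0$. By \eqref{eq:mtp}, the nonnegative measure $\zeta=\kappa\eta-\tau_\#\xi^a$ has at least the intensity of $\xi^c$. Theorem \ref{thm:LT} gives a factor allocation from $\xi^c$ to $c\,\zeta$ for some $c\in(0,1]$. Use $\tau$ on the items and this allocation elsewhere.
\end{proof}

\begin{rem}\label{rem:periodic}
If the pair is periodic, $\IP$ is ergodic for a continuous action of the compact group $\IR^d/H$, so it is carried by one orbit. Factor packings are then the $H$-equivariant packings of one fixed realization. By Lemma \ref{lem:reduce}, a balancing factor allocation exists if and only if the items in the torus $\IR^d/H$ can be packed into the bins in that torus.

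Here $L\le1$ is not sufficient. We adapt a well-known cutting stock instance. Let each period contain two bins of size $30$ and items of sizes $15,10,10,6,6,6,6,1$. Filling each bin with items of one size gives a plan, because $\frac12+\frac23+\frac45+\frac1{30}=2$. But no subfamily of the eight items has sum $30$.
\end{rem}

For the rest of this section the pair is non-periodic.

\subsection{Rounding the sizes}\label{sec:round}

For a size measure $\mu$ and $u>0$, let $\mu^*(u)=\inf\{t\ge0:\mu((t,\infty))\le u\}$. This nonincreasing function pushes Lebesgue measure on $\{\mu^*>0\}$ to $\mu$. We write $\mu_\epsilon$ for the restriction of $\mu$ to $[\epsilon,\infty)$, so that $\mu_0=\mu$.

\begin{prop}\label{prop:round}
Let $\epsilon\ge0$ and $\kappa\ge1$. Suppose that there are discrete size measures $\mu',\nu'$ with
\[
(\mu_\epsilon)^*\le(\mu')^*,\qquad(\nu')^*\le\kappa\,\nu^*,\qquad L(\mu',\nu')\le1.
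\]
Then the items of size at least $\epsilon$ have a factor packing into $\kappa\eta$.
\end{prop}

\begin{proof}
In this proof, items are those of size at least $\epsilon$. Every orbit in $\Omega$ is $\IP$-null. Indeed, an orbit of positive probability would give a finite nonzero invariant measure on the noncompact group $\IR^d/H$. So the $\sigma$-finite Palm measure
\[
m(A)=\IE\,\#\{\text{items }x\in\Lambda:\theta_x\omega\in A\}
\]
has no point masses, and the same holds for the bins. We can therefore give any factor set of items or bins of finite intensity factor marks with any prescribed intensity measure, on a Polish space, of the right total mass.

Give each item $x$ the rank $U(x)=\mu_\epsilon((a(x),\infty))+U_0(x)$. Here $U_0$ is a factor mark which is uniformly distributed on $(0,\mu_\epsilon\{s\})$ among the items of size $s$, for each atom $s$ of $\mu_\epsilon$, and is zero for all other items. The intensity measure of the ranks is Lebesgue measure on $(0,\mu_\epsilon((0,\infty)))$, and $a(x)=(\mu_\epsilon)^*(U(x))$ a.s. Rank the bins in the same way. Define nominal sizes by
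\[
a'(x)=(\mu')^*(U(x))\ge a(x),\qquad b'(y)=(\nu')^*(U(y))\le\kappa b(y).
\]
The intensity measure of the $a'(x)$ is at most $\mu'$. The intensity measure of the nonzero $b'(y)$ equals $\nu'$.

By Lemma \ref{lem:duality} there is a plan $\pi$ for $(\mu',\nu')$. For each atom $t$ of $\nu'$, give the bins of nominal size $t$ factor marks in $\cC$ with intensity measure $\pi|_{\{b=t\}}$. For each atom $s$ of $\mu'$, let $r_s(y)$ be the number of entries $a_i$ equal to $s$ in the mark of $y$, with $r_s(y)=0$ if $b'(y)=0$. The integer-valued measure $\sum_yr_s(y)\delta_y$ has intensity $\mu'\{s\}<\infty$. By ergodicity and Lemma \ref{lem:match}, we can place all items of nominal size $s$, with at most $r_s(y)$ of them at $y$. Do this for each of the countably many $s$. The total size placed at $y$ is then at most $\sum_ss\,r_s(y)\le b'(y)\le\kappa b(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)--(iii)]
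Let $\tau$ be a packing into $\kappa\eta$ and let $f\in\cS$. Then $\sum_{\tau(x)=y}f(a(x)/\kappa)\le f(b(y))$ for every bin $y$, so \eqref{eq:mtp} gives
\[
\int f(a/\kappa)\,\mu(da)\le\int f\,d\nu.
\]
With $\kappa=1$ this proves (i). If such packings exist for all $\kappa>1$, let $\kappa\downarrow1$ for left-continuous $f$. Lemma \ref{lem:duality} then gives $L\le1$, which is one half of (iii).

For the other half, let $L\le1$, $\kappa>1$ and $\rho=\sqrt\kappa$. Round each $a$ up to an integer power $a'\in[a,\rho a)$ of $\rho$, and send each $b$ to the integer power $b'\in[\rho b,\kappa b)$ of $\rho$. Let $\mu',\nu'$ be the images of $\mu,\nu$. If $f\in\cS$, then $f(\rho\,\cdot)\in\cS$, so
\[
\int f\,d\mu'\le\int f(\rho a)\,\mu(da)\le\int f(\rho b)\,\nu(db)\le\int f\,d\nu'.
\]
Now apply Proposition \ref{prop:round} with $\epsilon=0$, and Lemma \ref{lem:reduce}.

For (ii), choose $\rho>1$ with $\rho^2L\le1$. Define discrete measures $\mu',\nu'$ by
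\[
(\mu')^*(u)=\mu^*(\rho^n),\qquad(\nu')^*(u)=\nu^*(\rho^{n+1})\qquad\text{for }u\in[\rho^n,\rho^{n+1}),\ n\in\IZ.
\]
Then $\mu^*(u)\le(\mu')^*(u)\le\mu^*(u/\rho)$ and $\nu^*(\rho u)\le(\nu')^*(u)\le\nu^*(u)$. Thus $\mu',\nu'$ are size measures, and for $f\in\cS$
\[
\int f\,d\mu'\le\rho\int f\,d\mu\le\rho L\int f\,d\nu\le\rho^2L\int f\,d\nu'\le\int f\,d\nu'.
\]
Apply Proposition \ref{prop:round} with $\epsilon=0$ and $\kappa=1$, and Lemma \ref{lem:reduce}.
\end{proof}

\subsection{Regular size measures}\label{sec:small}

\begin{lem}\label{lem:small}
Assume \eqref{eq:reg}. Every factor packing into $\eta$ of the items of size at least $\epsilon_0$ extends to a factor packing of all items.
\end{lem}

\begin{proof}
Put $\epsilon_n=\rho^{-n}\epsilon_0$ and suppose that the items of size at least $\epsilon_{n-1}$ are packed. Apply Lemma \ref{lem:greedy} to the items with size in $[\epsilon_n,\epsilon_{n-1})$ and the room still left in the bins. Suppose that some item stays unplaced with positive probability, hence a.s. Then every bin $y$ has room less than $\rho\epsilon_n$, so it holds mass at least $(b(y)-\rho\epsilon_n)_+$. By \eqref{eq:mtp}, the intensity of the packed mass is at least $\int(b-\rho\epsilon_n)_+\,d\nu$. It is also strictly less than $\int_{[\epsilon_n,\infty)}a\,d\mu$. This contradicts \eqref{eq:reg}. Induction on $n$ completes the proof.
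\end{proof}

\begin{prop}\label{prop:regular}
If $(\mu,\nu)$ is regular and has an absolutely continuous plan, then there is a balancing factor allocation.
\end{prop}

\begin{proof}
Put $\epsilon=0$ if $\mu$ is finite, and $\epsilon=\epsilon_0$ otherwise. In the given plan $\pi$, replace all entries $a_i<\epsilon$ by zero. The result is a plan $\tilde\pi$ for $(\mu_\epsilon,\nu)$ with $\tilde\pi_k\le\pi_k$ for all $k$. Since $\mu_\epsilon$ is finite, $\tilde\pi$-a.e.\ sequence has only finitely many nonzero entries $a_1,\dots,a_k$.

Let $Q$ be the countable set of atoms of $\mu+\nu$. By Fubini's theorem, $\nu\otimes\mu^{\otimes k}$ vanishes on the set where $b=a_1+\dots+a_k$ and some coordinate lies outside $Q$. So for $\tilde\pi$-a.e.\ sequence, either all nonzero entries lie in $Q$, or $\sum_ia_i<b$. In the first case leave the sequence unchanged. In the second, replace it by the first element, in a fixed enumeration, of the finitely supported rational sequences $(b',a_1',a_2',\dots)\in\cC$ with $b'\le b$ and $a_i'\ge a_i$ for all $i$.

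The image of $\tilde\pi$ is a plan for two discrete size measures $\mu',\nu'$, and $(\mu_\epsilon)^*\le(\mu')^*$ and $(\nu')^*\le\nu^*$. By Lemma \ref{lem:duality} and Proposition \ref{prop:round}, the items of size at least $\epsilon$ have a factor packing into $\eta$. If $\epsilon>0$, extend it by Lemma \ref{lem:small}. Then apply Lemma \ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
Necessity is part (i). Let $L\le1$. If $\nu$ is discrete, use Proposition \ref{prop:round} with $\mu'=\mu$ and $\nu'=\nu$, and Lemma \ref{lem:reduce}. If $(\mu,\nu)$ is regular, take a plan from Lemma \ref{lem:duality}. Since $\mu$ is discrete, every plan is absolutely continuous, and Proposition \ref{prop:regular} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:poisson}

A Poisson pair with $\mu\ne0$ is mixing and has $H=\{0\}$. So (a) implies (b), and (b) trivially implies (c). Under regularity, (d) implies (a) by Proposition \ref{prop:regular}. It remains to show that (c) implies (d) and that (d) implies (b).

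Write $\gamma_k=\nu\otimes\mu^{\otimes k}$. A \emph{$k$-tuple} will mean a bin $y$ together with distinct items $x_1,\dots,x_k$. Its size vector is $(b(y),a(x_1),\dots,a(x_k))$ and its displacement is $(x_1-y,\dots,x_k-y)$. The multivariate Mecke formula \cite[Theorem 4.4]{LP17} gives, for Borel sets $N$ and $D$,
\begin{equation}\label{eq:mecke}
\IE\,\#\{k\text{-tuples with }y\in\Lambda,\text{ size vector in }N,\text{ displacement in }D\}=\gamma_k(N)\,\Leb(D).
\end{equation}

\subsection{Necessity}

Assume (c). Mark each bin by its size, followed by the sizes of the items sent to it in decreasing order, padded with zeros. By \eqref{eq:mtp}, the intensity measure $\pi$ of these marks is a plan. If $\gamma_k(N)=0$, then by \eqref{eq:mecke} a.s.\ no $k$-tuple at all has its size vector in $N$. Hence $\pi_k(N)=0$, which proves (d).

\subsection{Sufficiency}

We need to know that the sizes of finitely many given points carry no information about the sizes that occur far away in a factor set.

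\begin{lem}\label{lem:fresh}
Let $k\ge1$ and $\epsilon>0$. Let $F$ be a factor set of items of size at least $\epsilon$, and let $\beta$ be the intensity measure of their sizes. For a Borel set $N\subset(0,\infty)^{k+1}$ write $N_M=\{a:(M,a)\in N\}$. A.s., for every $(k-1)$-tuple whose size vector $M$ satisfies $\beta(N_M)>0$, there is an $x\in F$ with $a(x)\in N_M$.
\end{lem}

\begin{proof}
Densities are taken along the cubes $[0,n)^d$. Fix $\delta>0$. The Palm measure of the items of size at least $\epsilon$ is finite, so we can approximate the event $\{0\in F\}$ by a local event. This gives a factor set $F'$ of such items for which membership of $x$ depends only on the pair in a ball of fixed radius around $x$, and $F\triangle F'$ has intensity less than $\delta$. The corresponding measure $\beta'$ satisfies $|\beta'(A)-\beta(A)|<\delta$ for all Borel sets $A$. By the ergodic theorem, $F\triangle F'$ a.s.\ has density less than $\delta$.

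For each fixed $A$, the set $\{x\in F':a(x)\in A\}$ a.s.\ has density $\beta'(A)$. Adding finitely many items and bins to the configuration changes only finitely many points of $F'$, so it does not affect this density. By the Mecke formula, the expected number of $(k-1)$-tuples for which $\{x\in F':a(x)\in N_M\}$ fails to have density $\beta'(N_M)$ is therefore zero. Hence a.s., for all $(k-1)$-tuples at once, $\{x\in F:a(x)\in N_M\}$ has lower density at least $\beta(N_M)-2\delta$. Let $\delta\to0$ along a sequence.
\end{proof}

Let $\pi$ be an absolutely continuous plan and put $\pi_0=\nu$. We construct factor sets of bins $Y_0\supset Y_1\supset\cdots$, where $Y_0$ is the set of all bins, and factor items $x_k(y)$ for $y\in Y_k$ and $k\ge1$. All these items will be distinct, and the marks
\[
M_k(y)=\big(b(y),a(x_1(y)),\dots,a(x_k(y))\big),\qquad y\in Y_k,
\]
will have intensity measure $\pi_k$. Sending $x_k(y)$ to $y$ then overfills no bin. The sizes of the items used have intensity measure $\sum_k\pi_k(a_k\in\cdot)=\mu$, so a.s.\ all items are used. Thus (b) will follow from Lemma \ref{lem:reduce}.

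Suppose that the construction is complete up to $k-1$. Call a factor partial matching between $Y_{k-1}$ and the unused items \emph{admissible} if the marks $(M_{k-1}(y),a(x))$ of its matched pairs have intensity measure at most $\pi_k$. Its weight is the intensity of the matched item mass, which is at most $\lambda$. Start from the empty matching and extend it repeatedly, each time gaining at least half of the supremum of the weight that an admissible extension can add. The gains tend to zero, so the union is admissible and has no admissible extension of greater weight.

Let $\pi'$ be $\pi_k$ minus the intensity measure of the marks of this union. This is well defined, since $\pi_k$ is finite on each set $\{a_k\ge\epsilon\}$. It suffices to show $\pi'=0$, for then the matching defines $Y_k$ and $x_k$.

Suppose that $\pi'\neq0$. Call a bin of $Y_{k-1}$ or an unused item \emph{free} if it is unmatched. Let $\alpha$ be the intensity measure of $M_{k-1}$ on the free bins, and $\beta$ that of the sizes of the free items. The marginal of $\pi_k$ on $(b,a_1,\dots,a_{k-1})$ is at most $\pi_{k-1}$. Its marginal on $a_k$ is at most $\mu-\sum_{1\le i<k}\pi_i(a_i\in\cdot)$. Hence the corresponding marginals of $\pi'$ are at most $\alpha$ and $\beta$. Now $\alpha\ll\gamma_{k-1}$, $\beta\le\mu$ and $\pi'\ll\gamma_{k-1}\otimes\mu$. Since $\pi'$ is carried by the set where both $d\alpha/d\gamma_{k-1}$ and $d\beta/d\mu$ are positive, we get $\pi'\ll\alpha\otimes\beta$.

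Choose $c,\epsilon>0$ so that
\[
N=\{d\pi'/d\gamma_k\ge c\}\cap[\epsilon,\infty)^{k+1}
\]
has $\pi'(N)>0$. Then $(\alpha\otimes\beta)(N)>0$. Call $(y,x)$ a \emph{candidate} if $y$ and $x$ are free and $(M_{k-1}(y),a(x))\in N$. With positive probability some free bin $y$ has $\beta(N_{M_{k-1}(y)})>0$. Lemma \ref{lem:fresh}, applied to the free items of size at least $\epsilon$, shows that candidates exist with positive probability.

A candidate determines the $k$-tuple $(y,x_1(y),\dots,x_{k-1}(y),x)$. Let $D\subset(\IR^d)^k$ be an open rational box of volume at most $c$. Among the candidates with displacement in $D$, keep those which share neither $y$ nor $x$ with another one. They form a factor partial matching. Bins and items of size at least $\epsilon$ are locally finite, so every candidate is kept for some $D$. Hence for some $D$ this matching has positive weight. By \eqref{eq:mecke}, its marks have intensity measure at most $c\,\gamma_k|_N\le\pi'$. Adding it gives an admissible extension of greater weight, a contradiction. This proves Theorem \ref{thm:poisson}.\qed

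\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

We turn the tree into a stationary Boolean formula, the formula into a weighted graph, and the graph into a pair. The first step uses the familiar parity obstruction to measurable matchings, see \cite{Lac88,HPPS09}. The second is the reduction of satisfiability to graph balancing \cite{AJMOZ11,EKS14}. The third resembles the numerical encodings of matching problems in \cite{GJ79}.

\subsection{A stationary formula}

Give the sites $z\in\IZ^d$ i.i.d.\ types $s_z\in\IN^{<\IN}$, each finite word having positive probability. Also give each site an independent supply of i.i.d.\ uniform labels in $(1,2)$. We refer to the types and labels as the \emph{field}. Let $z^+$ be the first site among $z+e_1,z+2e_1,\dots$ with the same type as $z$. Each site $z$ owns two Boolean variables $A_z,C_z$ and the clauses
\begin{gather}
\neg A_z\vee A_{z^+},\label{eq:c1}\\
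\neg A_z\vee C_z\vee C_{z^+}\,[\vee A_{z+e_1}],\qquad\neg A_z\vee\neg C_z\vee\neg C_{z^+}\,[\vee A_{z+e_1}].\label{eq:c2}
\end{gather}
The bracketed literal is present exactly if $s_{z+e_1}$ is a child of $s_z$, that is, extends it by one letter. In addition, $z$ owns the clause $A_z$ if $s_z$ is the empty word, and the clause $\neg A_z$ if $s_z\notin\cT$. Each site owns at most four clauses, and each literal occurs in at most four clauses.

\begin{lem}\label{lem:formula}
The formula always has an equivariant solution using extra randomness. If $\cT$ has an infinite branch, it has a solution which is an equivariant function of the types. If it has a solution which is an equivariant function of the field, then $\cT$ has an infinite branch.
\end{lem}

\begin{proof}
For the first claim, let $A_z$ be true exactly at the sites whose type is the empty word. On each line parallel to $e_1$, let $C$ alternate along these sites, choosing between the two possibilities by a fair coin. Let $C$ be false elsewhere.

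Given an infinite branch, let $A_z$ be true exactly if $s_z$ lies on it. Call such a site a cut if $s_{z+e_1}$ is the successor of $s_z$ on the branch. At a cut, \eqref{eq:c2} holds by the bracketed literal. From any site with type on the branch, iterating $z\mapsto z^+$ a.s.\ reaches a cut. Let $C_z$ be the parity of the number of steps needed, and let $C$ be false at the other sites. All clauses are satisfied.

Finally, take a solution which is an equivariant function of the field. Fix a word $s$ and condition on $s_0=s$. Cut $\IZ^d$ into slabs orthogonal to $e_1$ at the sites of type $s$ on the first axis. The slabs are i.i.d., and moving the origin to $0^+$ shifts this sequence. So this transformation is measure preserving and mixing. By \eqref{eq:c1} it does not decrease $A_0$. Hence $A_0$ is a.s.\ constant given $s_0=s$. Call $s$ active if this constant is true.

The empty word is active, and all active words lie in $\cT$. If an active word had no active child, \eqref{eq:c2} would force $C_{0^+}\ne C_0$ a.s.\ given $s_0=s$. This is impossible for a mixing transformation. So every active word has an active child, and $\cT$ has an infinite branch.
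\end{proof}

\subsection{From the formula to a pair}

Form a graph whose vertices are the literals and the clauses. Join complementary literals by an edge of weight $4$, and join each clause to each of its literals by an edge of weight $1$. A literal has capacity $4$, and a clause with $k$ literals has capacity $k-1$. Write $w_e$ for the weights and $c_v$ for the capacities. A site owns its four literals, the two edges between them, its clauses and their edges. Call an assignment of each edge to one of its endpoints \emph{feasible} if every vertex $v$ receives total weight at most $c_v$.

A solution of the formula gives a feasible assignment. Give each edge of weight $4$ to the false literal. Give each edge of weight $1$ to its literal if that is true, and to its clause otherwise. Conversely, given a feasible assignment, declare false the literals that receive an edge of weight $4$. Every clause passes at least one edge to a literal, and this literal must be true. Both constructions are equivariant.

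Give each edge $e$ a label $u_e$ from the supply of its owner, using a different one for each edge. Create
\begin{itemize}
\item two items of sizes $u_e$ and $u_e+w_e$ for each edge $e$;
\item a bin of size $c_v+\sum_{e\ni v}u_e$ for each vertex $v$;
\item $8-n_z$ items of size $1$ for each site $z$, where $n_z$ is the number of clauses it owns.
\end{itemize}
All sizes lie in $[1,14]$. The number $8-n_z$ is the total capacity minus the total weight owned by $z$. By \eqref{eq:mtp}, items and bins therefore have the same intensity of mass.

A site owns at most $34$ items and $8$ bins. Fix an injection $\ell:\IN^{<\IN}\to(0,1/100)$, and let $Z$ be uniform on $\Lambda$ and independent of the field. List the items of $z$ in a fixed order and put them at $Z+z+j\ell(s_z)e_1$ for $j=0,1,\dots$. Do the same with the bins. This defines $\xi$ and $\eta$. They form a pair, being a factor of the suspension of an i.i.d.\ field. The labels are a.s.\ distinct, so $H=\{0\}$. The construction is jointly Borel in $\cT$, $Z$ and the field, so the law depends in a Borel way on $\cT$. The positions of the atoms reveal the shifted lattice and the types, and hence the graph and the role of each atom.

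Suppose that we have an equivariant feasible assignment. For each edge $e$, send its larger item to the endpoint that receives $e$, and its smaller item to the other endpoint. The room left in each bin is a nonnegative integer. By \eqref{eq:mtp}, on every invariant event this room has the same intensity as the items of size $1$. Lemma \ref{lem:match} places these items, and we obtain a balancing allocation. With Lemma \ref{lem:formula}, this proves (i) and the existence half of (ii).

Conversely, take a balancing factor allocation. Each bin is filled exactly, by finitely many items. A.s.\ the numbers $1$ and $u_e$, for all edges $e$, are linearly independent over $\mathbb Q$. So the bin of $v$ holds exactly one of the two items of each edge $e\ni v$, and no item of any other edge. Assign each edge to the endpoint holding its larger item. Comparing rational parts shows that this assignment is feasible. By equivariance it does not depend on $Z$, so it is an equivariant function of the field. By Lemma \ref{lem:formula}, $\cT$ has an infinite branch.

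The trees with an infinite branch form a complete analytic set \cite[Theorem 27.1]{Kec95}, which is not coanalytic. Borel preimages of coanalytic sets are coanalytic, so the last assertion of Theorem \ref{thm:hard} follows.\qed

\section{Sharpness of the assumptions}\label{sec:examples}

The first example shows that $\mu$ must be assumed discrete in Theorem \ref{thm:main}(iv), even if $\mu$ is finite and $\eta$ is a simple point process.

\begin{ex}
Let $\nu=\delta_1$ and $\mu=4\,\Leb|_{(1/4,3/4)}$. The law of $(1,a,1-a,0,\dots)$, with $a$ uniform on $(1/2,3/4)$, is a plan. The first moments agree, so $L=1$, and in every plan a.e.\ sequence consists of two or three nonzero $a_i$ with sum exactly $1$. Hence no plan is absolutely continuous, and a Poisson pair has no balancing allocation.

Now let $\eta$ be a unit Poisson process. At the points $y+e_1$ and $y+2e_1$, for each bin $y$, put items of sizes $a_y$ and $1-a_y$, with the $a_y$ i.i.d.\ as above. This pair has the same size measures and an obvious balancing factor allocation.
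\end{ex}

The second example has a discrete $\mu$, a plan, and no balancing factor allocation. All plans for a discrete $\mu$ are absolutely continuous. So the example shows both that the second assumption in Theorem \ref{thm:main}(iv) is needed and that (d) does not imply (a) in general.

\begin{ex}
Let $j\in\{0,1\}$ and let $v$ range over finite binary words. Put $c_{j,\emptyset}=1$. Define numbers $\delta_n$ and $c_{j,v}$ by letting the list
\[
\delta_1,\ (c_{j,v})_{j,\,|v|=1},\ \delta_2,\ (c_{j,v})_{j,\,|v|=2},\ \dots
\]
be $10^{-1},10^{-2},10^{-3},\dots$. For $z\in\{0,1\}^{\IN}$, and for $v$ of length $n\ge1$ with parent $v^-$, put
\[
b(z)=1+\sum_{n\ge1}z_n\delta_n,\qquad a_{j,v}=c_{j,v^-}-c_{j,v}+v_n\delta_n.
\]
The map $b$ is injective and the $a_{j,v}$ are distinct. Let $\nu$ be the law of $b(z)$ for uniform $z$, and let $\mu$ give mass $2^{-|v|-1}$ to $a_{j,v}$. For both values of $j$ we have $\sum_na_{j,z|n}=b(z)$, where $z|n$ is the prefix of length $n$. Choosing $j$ by a fair coin gives a plan, and $L=1$.

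Identify $\{0,1\}^{\IN}$ with $\IR/\IZ$, up to a null set, and let $\IZ^d$ act freely by irrational rotations. This attaches a uniform sequence $z$ to each point $x$ of a uniformly shifted lattice. Put a bin of size $b(z)$ at $x$, and for each $n\ge1$ an item of size $a_{z_{n+1},z|n}$ at $x+2^{-n}e_1$. We get a non-periodic pair with size measures $\mu,\nu$, in which the size of a bin determines the whole configuration seen from it.

Suppose that there is a balancing factor allocation. Say that an item of size $a_{j,v}$ has level $|v|$. We claim that for each bin, with sequence $z$, there is a $j$ such that for every $n$ the bin holds exactly one item of level $n$, of size $a_{j,z|n}$.

Assume this for all levels below $n$. Call $\sigma=(j,z|(n-1))$ the state of the bin, and $(j,v^-)$ the parent of an item of size $a_{j,v}$. For $n=1$ we identify the two states $(j,\emptyset)$. The bins in state $\sigma$ have the same intensity as the items with parent $\sigma$, namely $2^{-n}$ if $n\ge2$ and $1$ if $n=1$. After the lower levels, these bins have room in $[c_\sigma,1.2c_\sigma]$, while these items have sizes in $[0.99c_\sigma,1.1c_\sigma]$. If such a bin takes an item of size $a_{j,v}$ with parent $\sigma$, its room becomes
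\[
c_{j,v}+(z_n-v_n)\delta_n+\sum_{i>n}z_i\delta_i.
\]
This is less than $2\delta_n$, which is too small for any item of level $n$. It is negative if $v_n=1$ and $z_n=0$.

Go through the states in decreasing order of $c_\sigma$. The items with parent $\sigma$ are too large for the bins in later states. The bins in earlier states already hold an item of level $n$. So these items go to the bins in state $\sigma$, at most one to each, and by \eqref{eq:mtp} exactly one to each. The items of level $n$ with $v_n=1$ all go to bins with $z_n=1$. Both sets have intensity $1/2$, so $v_n=z_n$ for all bins. This proves the claim.

As the allocation is a factor, $j$ is a measurable function of $z$. By the claim and the definition of $\mu$, the set $\{z:j(z)=0\}$ has relative measure $1/2$ in every cylinder. By martingale convergence no measurable set has this property. Hence there is no balancing factor allocation.
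\end{ex}

\begin{thebibliography}{AJMOZ11}

\bibitem[AAH16]{AAH16}
G.~Amir, O.~Angel, and A.~E. Holroyd.
\newblock Multicolour {P}oisson matching.
\newblock arXiv:1605.06485, 2016.

\bibitem[AJMOZ11]{AJMOZ11}
Y.~Asahiro, J.~Jansson, E.~Miyano, H.~Ono, and K.~Zenmyo.
\newblock Approximation algorithms for the graph orientation minimizing the maximum weighted outdegree.
\newblock {\em J. Comb. Optim.}, 22:78--96, 2011.

\bibitem[EKS14]{EKS14}
T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall.
\newblock Graph balancing: a special case of scheduling unrelated parallel machines.
\newblock {\em Algorithmica}, 68:62--80, 2014.

\bibitem[FL81]{FL81}
W.~Fernandez de la Vega and G.~S. Lueker.
\newblock Bin packing can be solved within $1+\epsilon$ in linear time.
\newblock {\em Combinatorica}, 1:349--355, 1981.

\bibitem[GG61]{GG61}
P.~C. Gilmore and R.~E. Gomory.
\newblock A linear programming approach to the cutting-stock problem.
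\newblock {\em Oper. Res.}, 9:849--859, 1961.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\newblock {\em Computers and Intractability}.
\newblock Freeman, 1979.

\bibitem[HHP06]{HHP06}
C.~Hoffman, A.~E. Holroyd, and Y.~Peres.
\newblock A stable marriage of {P}oisson and {L}ebesgue.
\newblock {\em Ann. Probab.}, 34:1241--1272, 2006.

\bibitem[HM23]{HM23}
M.~Huesmann and B.~M\"uller.
\newblock Transportation of random measures not charging small sets.
\newblock arXiv:2303.00504, 2023.

\bibitem[HP05]{HP05}
A.~E. Holroyd and Y.~Peres.
\newblock Extra heads and invariant allocations.
\newblock {\em Ann. Probab.}, 33:31--52, 2005.

\bibitem[HPPS09]{HPPS09}
A.~E. Holroyd, R.~Pemantle, Y.~Peres, and O.~Schramm.
\newblock Poisson matching.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:266--287, 2009.

\bibitem[Kec95]{Kec95}
A.~S. Kechris.
\newblock {\em Classical Descriptive Set Theory}.
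\newblock Springer, 1995.

\bibitem[KK82]{KK82}
N.~Karmarkar and R.~M. Karp.
\newblock An efficient approximation scheme for the one-dimensional bin-packing problem.
\newblock In {\em 23rd Annual Symposium on Foundations of Computer Science}, pages 312--320, 1982.

\bibitem[KM23]{KM23}
A.~Khezeli and S.~Mellick.
\newblock On the existence of balancing allocations and factor point processes.
\newblock arXiv:2303.05137, 2023.

\bibitem[Lac88]{Lac88}
M.~Laczkovich.
\newblock Closed sets without measurable matching.
\newblock {\em Proc. Amer. Math. Soc.}, 103:894--896, 1988.

\bibitem[Lig02]{Lig02}
T.~M. Liggett.
\newblock Tagged particle distributions or how to choose a head at random.
\newblock In {\em In and Out of Equilibrium}, pages 133--162. Birkh\"auser, 2002.

\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

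\bibitem[LT09]{LT09}
G.~Last and H.~Thorisson.
\newblock Invariant transports of stationary random measures and mass-stationarity.
\newblock {\em Ann. Probab.}, 37:790--813, 2009.

\bibitem[LT21]{LT21}
G.~Last and H.~Thorisson.
\newblock Transportation of diffuse random measures on $\mathbb R^d$.
\newblock arXiv:2112.13053, 2021.

\bibitem[Rhe88]{Rhe88}
W.~T. Rhee.
\newblock Optimal bin packing with items of random sizes.
\newblock {\em Math. Oper. Res.}, 13:140--151, 1988.

\bibitem[RT89]{RT89}
W.~T. Rhee and M.~Talagrand.
\newblock Optimal bin packing with items of random sizes {II}.
\newblock {\em SIAM J. Comput.}, 18:139--151, 1989.

\bibitem[Wat76]{Wat76}
G.~A. Watterson.
\newblock The stationary distribution of the infinitely-many neutral alleles diffusion model.
\newblock {\em J. Appl. Probab.}, 13:639--651, 1976.

\end{thebibliography}
\end{document}
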